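\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\Cay{{\mathrm{Cay}}}

\title{Counting Proofs of Two Lifting Constructions\\ of Strongly Regular Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Momihara and Xiang found two ways of lifting strongly regular Cayley graphs. One starts from a cyclotomic strongly regular graph, and the other uses quadratic forms. Their proofs go through Gauss sums and the Davenport-Hasse lifting formula. We prove both theorems, in full generality, by counting. The first follows from a double count of the points in which a hyperplane meets a family of elliptic quadrics. The second follows by applying one elementary count both to the given quadratic form and to the norm form. No Gauss sums or multiplicative characters are needed.
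\end{abstract}

\section{Introduction}

We take for granted the first facts about strongly regular graphs (srgs), as presented in \cite{BH}. Their relation to two-intersection sets and partial difference sets is described in \cite{CK86,Ma}. Complete and edgeless graphs are not counted as srgs. An eigenvalue of a regular graph is {\it restricted} if some eigenvector belonging to it has coordinate sum zero.

\begin{theorem}[{\cite[Section 9.1]{BH}}]\label{char}
A $k$-regular graph on $v$ vertices is strongly regular if and only if it has exactly two distinct restricted eigenvalues $\theta,\tau$. Its parameters $(v,k,\lambda,\mu)$ then satisfy $\mu=k+\theta\tau$ and $\lambda=\mu+\theta+\tau$.
\end{theorem}

Let $G$ be a finite abelian group and let $D=-D\subseteq G\setminus\{0\}$. The Cayley graph $\Cay(G,D)$ has vertex set $G$, and joins $x$ to $y$ when $x-y\in D$. For a primitive element $\omega$ of $\F_q$ and a divisor $e$ of $q-1$, we write $C_i^{(e,q)}=\omega^i\langle\omega^e\rangle$ for the cyclotomic classes of order $e$. An srg of the form $\Cay(\F_q,C_0^{(e,q)})$ is called {\it cyclotomic}; see \cite{SW02} for the known examples. An srg with parameters
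\begin{equation}\label{LS}
(n^2,\ r(n-\epsilon),\ \epsilon n+r^2-3\epsilon r,\ r^2-\epsilon r)
\end{equation}
has {\it Latin square type} if $\epsilon=1$ and {\it negative Latin square type} if $\epsilon=-1$. By Theorem~\ref{char}, a regular graph of order $n^2$ and valency $r(n-\epsilon)$ is such an srg precisely when its restricted eigenvalues are $-\epsilon r$ and $\epsilon(n-r)$.

The paper \cite{MX14} of Momihara and Xiang has two main theorems. The first lifts a cyclotomic srg on $\F_{q^m}$ to an srg on $\F_{q^{2m}}$. Its proof expands the eigenvalues in Gauss sums and moves these to the smaller field by the Davenport-Hasse formula. It then cancels a pair of them, using Yamamoto's formula for the character values of the Singer difference set. The same proof appears in \cite{MX18}, and we know of no other. The second theorem transfers strong regularity from $\F_{q^2}$ to any even-dimensional space with a nonsingular quadratic form. It too is proved with the Davenport-Hasse formula.

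We reprove these results as Theorems~\ref{main1} and~\ref{main2}. The idea for the first is to attach an elliptic quadric to each element of the cyclotomic class. Under a fixed polarity, {\it a point lies on as many of these quadrics as its polar hyperplane touches}. This holds because the class is closed under inversion, and one double count turns it into the theorem. For the second, the number of points of a quadric in an affine hyperplane depends, apart from the dimension and type, only on the number of roots of a quadratic polynomial in one variable. So any form can be compared directly with the norm form.

The closest earlier argument is that of Feng, Wen, Xiang and Yin \cite[Section 2]{FWXY}, who treated the semi-primitive case. They sum additive characters of the multiples $cQ$ of a quadratic form over a cyclotomic class, complete the square, and insert the known values of the uniform cyclotomic periods. Our double count is a geometric counterpart of their sum (see Remark~\ref{rem}), and it needs no values of periods. Completing the square is also the first step of \cite[Lemma 4.2]{MX14}. Point counts like Lemma~\ref{count} are classical (see \cite[Chapter 6]{LN}). The theorems are those of Momihara and Xiang, and only the proofs are offered as new.

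\section{Background on quadrics and strongly regular Cayley graphs}

Throughout, $q$ is a prime power and $\psi$ is the canonical additive character of $\F_q$. The symbol $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise. The following dictionary is standard \cite{Del,CK86}.

\begin{lemma}\label{eig}
Let $V$ be a finite vector space over $\F_q$ and let $D=-D\subseteq V\setminus\{0\}$. The restricted eigenvalues of $\Cay(V,D)$ are the numbers $\sum_{x\in D}\psi(\ell(x))$, one for each nonzero linear form $\ell$ on $V$. If $\F_q^*D=D$, then
\begin{equation}\label{hyp}
\sum_{x\in D}\psi(\ell(x))=\frac{q\,|D\cap\ker\ell|-|D|}{q-1},
\end{equation}
so $\Cay(V,D)$ is strongly regular if and only if the hyperplanes of $V$ meet $D$ in exactly two different numbers of vectors.
\end{lemma}

\begin{proof}
The characters $\psi\circ\ell$ form an orthogonal basis of eigenvectors. An orbit $\F_q^*x$ contributes $q-1$ to the sum if $\ell(x)=0$, and $-1$ otherwise.
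\end{proof}

Let $Q$ be a quadratic form on a space $V$ of dimension $2m$ over $\F_q$, with polar form $B(b,x)=Q(b+x)-Q(b)-Q(x)$. Since the dimension is even, $Q$ is nonsingular if and only if $B$ is nondegenerate. In that case \cite[Theorems 6.26 and 6.32]{LN}
\begin{equation}\label{values}
|Q^{-1}(a)|=q^{2m-1}-\epsilon q^{m-1}+\epsilon q^m\,[a=0]\qquad(a\in\F_q),
\end{equation}
where $\epsilon=1$ if $Q$ is hyperbolic and $\epsilon=-1$ if $Q$ is elliptic.

We will use one family of examples, for which (\ref{values}) can be seen directly. Let $K=\F_{q^m}$ and $L=\F_{q^{2m}}$. Let $T:K\to\F_q$ be the trace and $N(x)=x^{q^m+1}$ the norm from $L$ to $K$. For $c\in K^*$, the map
\begin{equation}\label{Qc}
Q_c(x)=T(cN(x))\quad\mbox{has polar form}\quad B_c(b,x)=\Tr_{L/\F_q}(c\,b^{q^m}x),
\end{equation}
so it is a nonsingular quadratic form on $L$ over $\F_q$. The norm is $(q^m+1)$-to-one from $L^*$ onto $K^*$. Hence $Q_c$ takes each nonzero value $q^{m-1}(q^m+1)$ times, and (\ref{values}) holds with $\epsilon=-1$.

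For $a,t,y\in\F_q$, let $\rho(a,t,y)$ be the number of $z\in\F_q$ with $az^2+tz+y=0$.

\begin{lemma}\label{count}
Let $Q$ be a nonsingular quadratic form on $V=\F_q^{2m}$, and let $0\ne b\in V$ and $t,y\in\F_q$. The number $\nu$ of vectors $x$ with $B(b,x)=t$ and $Q(x)=y$ is
\[
\nu=q^{2m-2}+\epsilon q^{m-1}\bigl(\rho(Q(b),t,y)-1\bigr).
\]
\end{lemma}

\begin{proof}
Count the pairs $(x,z)\in V\times\F_q$ satisfying
\[
Q(x)-y+z\,(B(b,x)-t)=0,\qquad\mbox{or equivalently}\qquad Q(x+zb)=Q(b)z^2+tz+y.
\]
By the first equation, each $x$ with $B(b,x)\ne t$ lies in one pair, each of the $\nu$ vectors lies in $q$ pairs, and no other $x$ occurs. The total is $q^{2m}-q^{2m-1}+q\nu$. By the second equation and (\ref{values}), applied for each $z$, the total is $q^{2m}-\epsilon q^m+\epsilon q^m\rho(Q(b),t,y)$.
\end{proof}

Taking $t=y=0$ gives the familiar sizes of tangent and nontangent hyperplane sections:
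\begin{equation}\label{section}
|\{x\in V\mid B(b,x)=0,\ Q(x)=0\}|=q^{2m-2}+\epsilon(q-1)q^{m-1}\,[Q(b)=0].
\end{equation}

\section{Lifting cyclotomic strongly regular graphs via elliptic quadrics}

Keep $K,L,T,N$ as above. Let $\gamma$ be a primitive element of $L$ and put $\omega=N(\gamma)$. The cyclotomic classes of $L$ and $K$ are formed with $\gamma$ and $\omega$ respectively. Let $C_0$ be a subgroup of index $e$ in $K^*$ that contains $\F_q^*$, and suppose that $\Cay(K,C_0)$ is strongly regular. By Lemma~\ref{eig}, the function
\[
w(a)=|\{c\in C_0\mid T(ca)=0\}|\qquad(a\in K^*)
\]
takes exactly two values. It is constant on the cosets of $C_0$. Define
\[
I=\{0\le i\le e-1\mid w(\omega^i)\ne w(1)\},\qquad E=\bigcup_{i\in I}C_i^{(e,q^m)}.
\]
This $I$ is the subdifference set used in \cite{MX14}. Indeed, let bars denote images in $K^*/\F_q^*$, and let $H_0=\{\overline x\mid T(x)=0\}$ be the Singer difference set. Then $w(a)=(q-1)|H_0\cap\overline a\,\overline{C_0}|$, and the set in \cite{MX14} consists of those $i$ for which $|H_0\cap\overline\omega^{\,i}\,\overline{C_0}|\ne|H_0\cap\overline{C_0}|$.

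\begin{theorem}[{\cite[Theorem 3.1]{MX14}}]\label{main1}
Let $\F_q^*\le C_0\le\F_{q^m}^*$, where $C_0$ has index $e$ and $\Cay(\F_{q^m},C_0)$ is strongly regular. With $I$ as above, put $D=\bigcup_{i\in I}C_i^{(e,q^{2m})}$. Then $\Cay(\F_{q^{2m}},D)$ is strongly regular. It has the parameters (\ref{LS}) with $\epsilon=-1$, $n=q^m$ and $r=|I|(q^m-1)/e$.
\end{theorem}

\begin{proof}
Since $N(\gamma^j)=\omega^j$, we have $D=N^{-1}(E)$. Also $\F_q^*D=D$, because $N(\F_q^*)\subseteq C_0$. By the choice of $I$, there is an integer $\Delta\ne0$ such that
\begin{equation}\label{two}
w(N(x))=w(1)+\Delta\,[x\in D]\qquad(x\in L^*).
\end{equation}

The hyperplanes of $L$ are the sets $\Pi_b=\{x\mid B_1(b,x)=0\}$ with $b\in L^*$. Fix $b$, and count the pairs $(c,x)$ with $c\in C_0$, $0\ne x\in\Pi_b$ and $Q_c(x)=0$. A given $x$ lies in $w(N(x))$ pairs. For a given $c$, we see from (\ref{Qc}) that
\[
\Pi_b=\{x\mid B_c(b/c,x)=0\}\qquad\mbox{and}\qquad Q_c(b/c)=T(c^{-1}N(b)).
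\]
So by (\ref{section}), $c$ lies in $q^{2m-2}-1-(q-1)q^{m-1}[T(c^{-1}N(b))=0]$ pairs. As $c$ runs through $C_0$, so does $c^{-1}$. Therefore
\begin{equation}\label{double}
\sum_{0\ne x\in\Pi_b}w(N(x))=|C_0|(q^{2m-2}-1)-(q-1)q^{m-1}\,w(N(b)).
\end{equation}
Substitute (\ref{two}) on both sides and divide by $\Delta$. This gives
\[
|D\cap\Pi_b|=h-(q-1)q^{m-1}\,[b\in D],
\]
where $h$ does not depend on $b$. Since $\emptyset\ne D\ne L^*$, exactly two values occur, and $\Cay(L,D)$ is strongly regular by Lemma~\ref{eig}.

It remains to read off the parameters. The valency is $|D|=(q^m+1)|E|$. By (\ref{hyp}), the eigenvalue belonging to $B_1(b,\cdot)$ is $\theta-q^m[b\in D]$ for a constant $\theta$. The adjacency matrix has trace zero, so $|D|+(q^{2m}-1)\theta-q^m|D|=0$. Hence $\theta=|E|=r$.
\end{proof}

\begin{remark}\label{rem}
(i) The double count makes no use of the group structure of $C_0$ beyond closure under inversion. So $\Cay(L,N^{-1}(E))$ is strongly regular whenever $C_0=C_0^{-1}=\F_q^*C_0$ is a subset of $K^*$ with $\Cay(K,C_0)$ strongly regular, and $E$ is either level set of $w$.

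(ii) The connection with \cite{FWXY} is as follows. Put $\psi_K=\psi\circ T$ and $f(x)=\sum_{c\in C_0}\psi_K(cN(x))$, and let $B$ be the $K$-valued polar form of $N$. For $c\in K^*$ we have $\sum_{x\in L}\psi_K(cN(x))=1-(q^m+1)=-q^m$ and $cN(x)+B(b,x)=cN(x+b/c)-N(b)/c$. Since $-C_0^{-1}=C_0$, it follows that
\[
\sum_{x\in L}f(x)\psi_K(B(b,x))=-q^mf(b).
\]
This is the computation of \cite[Section 2]{FWXY} specialized to the norm form, and it is the character version of (\ref{double}). By (\ref{hyp}) and (\ref{two}), $f$ takes one value on $D$ and another on $L^*\setminus D$. So this identity also shows that $D$ has just two nontrivial character values.
\end{remark}

\section{Lifting along quadratic forms}

Let $Q$ be a nonsingular quadratic form on $V=\F_q^{2m}$, with polar form $B$ and sign $\epsilon$. The nontrivial characters of $V$ are $\phi_b(x)=\psi(B(b,x))$ for $b\ne0$. For $E\subseteq\F_q$, put $D_E=Q^{-1}(E)$ and
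\[
\kappa_E(a)=\sum_{y\in E}\sum_{t\in\F_q}\rho(a,t,y)\psi(t)\qquad(a\in\F_q).
\]
We will not evaluate $\kappa_E(a)$ for $a\ne0$. What matters is that $\kappa_E$ is defined without reference to $Q$.

\begin{lemma}\label{key}
For $b\ne0$ we have $\phi_b(D_E)=\epsilon q^{m-1}\kappa_E(Q(b))$. If $0\notin E$, then $\kappa_E(0)=-|E|$.
\end{lemma}

\begin{proof}
Group the vectors $x\in D_E$ according to $y=Q(x)$ and $t=B(b,x)$, and apply Lemma~\ref{count}. The terms not involving $\rho$ vanish because $\sum_t\psi(t)=0$. For the second claim, note that $\rho(0,t,y)=[t\ne0]$ when $y\ne0$.
\end{proof}

Now let $N$ be the norm from $\F_{q^2}$ to $\F_q$, let $\gamma$ be a primitive element of $\F_{q^2}$, and put $\omega=N(\gamma)$. If $e$ divides $q-1$ and $E=\bigcup_{i\in I}C_i^{(e,q)}$, then $N^{-1}(E)=\bigcup_{i\in I}C_i^{(e,q^2)}$. The second theorem of Momihara and Xiang can therefore be stated as follows.

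\begin{theorem}[{\cite[Theorem 4.3]{MX14}}]\label{main2}
Let $E\subseteq\F_q^*$, and suppose that $\Cay(\F_{q^2},N^{-1}(E))$ is an srg of negative Latin square type. Then $\Cay(V,D_E)$ is strongly regular for every nonsingular quadratic form $Q$ on $V=\F_q^{2m}$. It has the parameters (\ref{LS}) with $n=q^m$, $r=q^{m-1}|E|$, and $\epsilon$ the sign of $Q$.
\end{theorem}

\begin{proof}
The given graph has order $q^2$ and valency $|E|(q+1)$, so its restricted eigenvalues are $|E|$ and $|E|-q$. But $N$ is itself an elliptic quadratic form, namely (\ref{Qc}) with $m=c=1$. By Lemma~\ref{key} applied to $N$, these eigenvalues are the numbers $-\kappa_E(a)$ with $a\in\F_q^*$. Together with $\kappa_E(0)=-|E|$, this shows that
\[
\kappa_E(\F_q)=\kappa_E(\F_q^*)=\{-|E|,\ q-|E|\}.
\]
Now apply Lemma~\ref{key} to $Q$, which takes every nonzero value. The restricted eigenvalues of $\Cay(V,D_E)$ are exactly $-\epsilon r$ and $\epsilon(q^m-r)$. By (\ref{values}), the valency is $r(q^m-\epsilon)$.
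\end{proof}

As in \cite{MX14}, the output of the first construction can be fed into the second, with $\F_{q^m}$ as the ground field.

\begin{corollary}
Let $E\subseteq\F_{q^m}^*$ be the set defined in Section~3. For every nonsingular quadratic form $Q$ on an even-dimensional space $W$ over $\F_{q^m}$, the graph $\Cay(W,Q^{-1}(E))$ is strongly regular.
\end{corollary}

The case $Q(x,y)=xy$ is the hyperbolic lifting of \cite[Proposition 3.3]{MX18}.

\section{A remark on association schemes}

The association schemes in \cite[Theorems 5.1 and 5.2]{MX14} are obtained by applying the Bannai-Muzychuk criterion to the character values in \cite[Lemma 4.2]{MX14}. Those values also follow from Lemma~\ref{key}.

Let $\psi'$ be the canonical additive character of $\F_{q^2}$, and let $E=C_i^{(e,q)}$. Lemma~\ref{key}, applied to the form $N$ and the vector $\gamma^{jq}$, gives $\psi'(\gamma^jC_i^{(e,q^2)})=-\kappa_E(\omega^j)$. Hence, for $b\ne0$,
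\[
\phi_b(D_E)=
\begin{cases}
-\epsilon q^{m-1}(q-1)/e&\mbox{if }Q(b)=0,\\
-\epsilon q^{m-1}\psi'(\gamma^{i+j}C_0^{(e,q^2)})&\mbox{if }Q(b)=\omega^j.
\end{cases}
\]
Next, $\rho(0,t,0)=1+(q-1)[t=0]$, and $\rho(a,t,0)=2-[t=0]$ for $a\ne0$. So $\phi_b(D_{\{0\}})$ equals $\epsilon q^{m-1}(q-1)$ if $Q(b)=0$, and $-\epsilon q^{m-1}$ otherwise. These are all the values listed in \cite[Lemma 4.2]{MX14}. Thus the two theorems on association schemes can also be proved without Gauss sums.

\begin{thebibliography}{9}

\bibitem{BH} A. E. Brouwer and W. H. Haemers, {\it Spectra of Graphs}, Springer, New York, 2012.

\bibitem{CK86} R. Calderbank and W. M. Kantor, The geometry of two-weight codes, {\it Bull. London Math. Soc.} {\bf 18} (1986), 97--122.

\bibitem{Del} P. Delsarte, Weights of linear codes and strongly regular normed spaces, {\it Discrete Math.} {\bf 3} (1972), 47--64.

\bibitem{FWXY} T. Feng, B. Wen, Q. Xiang and J. Yin, Partial difference sets from quadratic forms and $p$-ary weakly regular bent functions, arXiv:1002.2797.

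\bibitem{LN} R. Lidl and H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Ma} S. L. Ma, A survey of partial difference sets, {\it Des. Codes Cryptogr.} {\bf 4} (1994), 221--261.

\bibitem{MX14} K. Momihara and Q. Xiang, Lifting constructions of strongly regular Cayley graphs, arXiv:1212.5752.

\bibitem{MX18} K. Momihara and Q. Xiang, Strongly regular Cayley graphs from partitions of subdifference sets of the Singer difference sets, arXiv:1706.05460.

\bibitem{SW02} B. Schmidt and C. White, All two-weight irreducible cyclic codes?, {\it Finite Fields Appl.} {\bf 8} (2002), 1--17.

\end{thebibliography}

\end{document}
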